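\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\cc}{\mathfrak{c}}
\newcommand{\cl}{\mathrm{cl}\ }
\newcommand{\tp}{\mathrm{top}\ }
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\lex}{<_{\mathrm{lex}}}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On closed Erd\H os--Dushnik--Miller relations for uncountable cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{topological partition relations, closed partition relations, walks on ordinals, square principles, weakly compact cardinals}
\subjclass[2020]{03E02, 03E05, 03E55}

\begin{abstract}
We study unbalanced partition relations in which the smaller homogeneous set has to be closed in its supremum. Our main result is that
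\[\omega_1\nrightarrow(\omega_1,\cl\omega+2)^2\]
is provable in ZFC. Hence the topological version of Todor\v cevi\'c's relation $\omega_1\rightarrow(\omega_1,\alpha)^2$, whose consistency was left open by Caicedo and Hilton, is false, and a theorem of Laver is optimal. The same coloring works at every $\kappa$ satisfying $\square(\kappa)$. We deduce that, in $L$, an uncountable cardinal $\kappa$ satisfies $\kappa\rightarrow(\kappa,\cl\omega+2)^2$ if and only if it is weakly compact. We also determine, for every ordinal $\alpha$, the status of the relation $\omega_1\rightarrow(\omega_1,\tp\alpha)^2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Erd\H os--Dushnik--Miller theorem \cite{DM41} states that $\kappa\rightarrow(\kappa,\omega)^2$ for every infinite cardinal $\kappa$. Erd\H os and Rado \cite{ER56} improved it at the first uncountable cardinal to $\omega_1\rightarrow(\omega_1,\omega+1)^2$. Whether one can go further depends on the axioms. Hajnal \cite{Haj60} refuted the next instance under the continuum hypothesis (CH), while Todor\v cevi\'c \cite{Tod83} obtained all countable instances from the proper forcing axiom (PFA).

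Some of the positive relations on $\omega_1$ remain true when the homogeneous set is asked to carry the correct topology. Laver \cite{Lav75} observed this for the theorem of Erd\H os and Rado, and Schipperus \cite{Sch12} proved it for the Baumgartner--Hajnal theorem. The subject of this paper is the corresponding problem for the theorem of Todor\v cevi\'c. We fix the terminology before stating it.

A \textit{coloring} of a cardinal $\kappa$ is a map $\cc:[\kappa]^2\rightarrow\{0,1\}$. Pairs of color $0$ are \textit{red} and pairs of color $1$ are \textit{blue}. A set is red (respectively, blue) if all of its pairs are. A set of ordinals is a \textit{closed copy} of $\alpha$ if it has order type $\alpha$ and is closed in its supremum, and it is a \textit{topological copy} of $\alpha$ if it is homeomorphic to $\alpha$ in the subspace topology. We write
\[\kappa\rightarrow(\kappa,\cl\alpha)^2\]
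if every coloring of $\kappa$ admits a red set of cardinality $\kappa$ or a blue closed copy of $\alpha$. The relation $\kappa\rightarrow(\kappa,\tp\alpha)^2$ is defined in the same way with topological copies, and $\kappa\rightarrow(\kappa,\cl\alpha)^2_{\phantom{2}}$ implies it.\footnote{No topological condition is imposed on the red set. Asking for a red closed copy of $\omega_1$ leads to a trivially false relation: fix a stationary and co-stationary set $S$ and make a pair blue if exactly one of its elements is in $S$.} The results mentioned above read as follows, where $\alpha$ ranges over the countable ordinals and $k$ is finite.
\begin{align*}
&\omega_1\rightarrow(\omega_1,\omega+1)^2 &&\text{in ZFC} &&\text{\cite{ER56}}\\
&\omega_1\nrightarrow(\omega_1,\omega+2)^2 &&\text{under CH} &&\text{\cite{Haj60}}\\
&\omega_1\rightarrow(\omega_1,\alpha)^2 &&\text{under PFA} &&\text{\cite{Tod83}}\\
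&\omega_1\rightarrow(\text{stationary},\cl\omega+1)^2 &&\text{in ZFC} &&\text{\cite{Lav75}}\\
&\omega_1\rightarrow(\cl\alpha)^2_k &&\text{in ZFC} &&\text{\cite{Sch12}}
\end{align*}
In their account of these results, Caicedo and Hilton \cite[Section 1]{CH17} point out that the topological version of the third line has not been decided. Closed homogeneous and rainbow sets have received further attention since then, see \cite{JZ26,TZ26}, but to our knowledge this problem has remained open. Our main result solves it in the negative, at the first possible instance.

\begin{theorem}\label{main}
$\omega_1\nrightarrow(\omega_1,\cl\omega+2)^2$.
\end{theorem}

Thus no additional axiom can improve $\omega+1$ in Laver's theorem, even if the red set is only asked to be uncountable. Under PFA, our coloring has blue sets of every countable order type, and yet no blue set contains a limit point of itself other than its maximum.

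The construction is not special to $\omega_1$. It uses only the principle $\square(\kappa)$, which is recalled in Section \ref{prelim} and is trivially true for $\kappa=\omega_1$.

\begin{theorem}\label{general}
Let $\kappa$ be an uncountable cardinal.
\begin{itemize}
\item[(a)] If $\kappa$ is weakly compact, then $\kappa\rightarrow(\kappa,\cl\alpha)^2$ for every $\alpha<\omega_1$.
\item[(b)] If $\kappa$ is regular and $\square(\kappa)$ holds, then $\kappa\nrightarrow(\kappa,\cl\omega+2)^2$.
\item[(c)] If $\kappa$ is singular, then $\kappa\nrightarrow(\kappa,\cl\omega+1)^2$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{inL}
Let $\kappa$ be an uncountable cardinal and let $\omega+2\leq\alpha<\omega_1$. If $\kappa\rightarrow(\kappa,\cl\alpha)^2$, then $\kappa$ is weakly compact in $L$. In particular, if $V=L$, then $\kappa\rightarrow(\kappa,\cl\alpha)^2$ holds if and only if $\kappa$ is weakly compact.
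\end{corollary}

The existence of an uncountable $\kappa$ with $\kappa\rightarrow(\kappa,\cl\omega+2)^2$ is therefore equiconsistent with a weakly compact cardinal. For comparison, ZFC proves $\kappa\rightarrow(\kappa,\omega_1+1)^2$ for $\kappa=(2^{\aleph_0})^+$ \cite{ER56}. We do not know whether $\omega_2\rightarrow(\omega_2,\cl\omega+2)^2$ is consistent.

Since $\omega+2$ is homeomorphic to $\omega+1$, the threshold for topological copies is higher than the one for closed copies. We locate it exactly.

\begin{theorem}\label{topological}
The relation $\omega_1\rightarrow(\omega_1,\tp\alpha)^2$ holds if $\alpha<\omega\cdot2$ and fails if $\alpha>\omega\cdot 2$. For $\alpha=\omega\cdot2$, it fails under CH and holds under PFA.
\end{theorem}

Our coloring bears some resemblance to those by which Duman, G\"on\"ul, Kaya, Saxena and Tamer \cite{DGKST26} obtain negative closed relations for countable ordinals. Their colorings depend on Cantor--Bendixson ranks and on the positions of ordinals in a system of nested boxes. They succeed because a closed copy, unlike an arbitrary copy, has little freedom: a tail of each convergent sequence lies in the boxes below its limit. On $\omega_1$ the rank itself is of no use, since it is the identity on a club. Our coloring uses what can be viewed as a relative rank, the number of nested boxes that one opens to get from $\beta$ down to $\alpha$. This is the length of the walk from $\beta$ to $\alpha$ in the sense of Todor\v cevi\'c \cite{Tod87}. A weighted version of this length is additive at the limit point of a closed copy, and so it cannot be odd on all pairs. To find odd pairs in every large set, we compare two walks whose uncontrolled lower parts cancel. This device comes from Moore's construction of an L space \cite{Moo06}.

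In Section \ref{prelim}, we prove the version of Laver's theorem that we need and collect the basic facts on walks. In Section \ref{positive}, we prove Theorem \ref{general}(a). In Section \ref{negative}, which does not depend on Section \ref{positive}, we construct the coloring and prove Theorem \ref{main}, the rest of Theorem \ref{general} and Corollary \ref{inL}. In Section \ref{topsection}, we prove Theorem \ref{topological}.

\section{Preliminaries}\label{prelim}

Throughout this section, $\kappa$ is a regular uncountable cardinal. Limit ordinals are nonzero and $\sup\emptyset=0$. For every $\beta<\kappa$ of cofinality $\omega$, fix a cofinal set $L_\beta\subseteq\beta$ of order type $\omega$, and let $L_\beta(n)$ be its $n$-th element. For all other $\beta<\kappa$, set $L_\beta=\emptyset$.

\subsection{Laver's theorem} We shall need Laver's theorem inside an arbitrary stationary set. The proof is the usual pressing down argument; see \cite{Lav75,Sch12}.

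\begin{lemma}\label{laver}
Let $\cc$ be a coloring of $\kappa$ and let $S\subseteq\kappa$ be a stationary set of ordinals of cofinality $\omega$. Then $S$ contains a red stationary set or a blue closed copy of $\omega+1$.
\end{lemma}

\begin{proof}
Suppose that $S$ contains no blue closed copy of $\omega+1$. Given $\delta\in S$, choose $\alpha_0<\alpha_1<\cdots$ in $S\cap\delta$, for as long as possible, so that $\alpha_n>L_\delta(n)$ and $\{\alpha_0,\dots,\alpha_n,\delta\}$ is blue. This process stops at a finite stage. Hence there are $\eta<\delta$ and a finite set $F\subseteq\eta+1$ such that $F\cup\{\delta\}$ is blue, but $F\cup\{\alpha,\delta\}$ is not blue for any $\alpha\in S\cap(\eta,\delta)$. By Fodor's lemma, the pair $(\eta,F)$ is constant on a stationary set $S'\subseteq S$. If $\alpha<\delta$ are in $S'$, then $F\cup\{\alpha\}$ and $F\cup\{\delta\}$ are blue, so $\{\alpha,\delta\}$ is red.
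\end{proof}

\subsection{Walks as relative ranks}\label{walks} The material in this subsection and the next is due to Todor\v cevi\'c \cite{Tod87,Tod07}. We include the proofs, which are short.

For a set $C$ of ordinals, let $\acc(C)=\{\delta\in C:\sup(C\cap\delta)=\delta>0\}$. A \textit{$\square(\kappa)$-sequence} is a sequence $\langle C_\beta:\beta<\kappa\rangle$ such that
\begin{itemize}
\item $C_0=\emptyset$, $C_{\beta+1}=\{\beta\}$, and $C_\beta$ is a club in $\beta$ whenever $\beta$ is a limit,
\item $C_\delta=C_\beta\cap\delta$ whenever $\delta\in\acc(C_\beta)$, and
\item there is no club $C\subseteq\kappa$ with $C_\delta=C\cap\delta$ for all $\delta\in\acc(C)$.
\end{itemize}
The principle $\square(\kappa)$ asserts that such a sequence exists. For $\kappa=\omega_1$, one may take $C_\beta=L_\beta$ for every limit $\beta$. For the rest of this section, fix a $\square(\kappa)$-sequence.

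Let $\alpha\leq\beta<\kappa$. The \textit{walk from $\beta$ to $\alpha$} is the finite sequence
\[\beta=\beta_0>\beta_1>\dots>\beta_n=\alpha,\qquad\text{where }\beta_{i+1}=\min(C_{\beta_i}\setminus\alpha).\]
For $\alpha<\beta$, we set
\[\tr(\alpha,\beta)=\{\beta_0,\dots,\beta_{n-1}\}\qquad\text{and}\qquad t_\beta(\alpha)=n.\]
This defines a function $t_\beta:\beta\rightarrow\omega$, usually denoted by $\rho_2(\cdot,\beta)$. Note that $t_\beta(\alpha)=1$ if and only if $\alpha\in C_\beta$.

Pictorially, $C_\beta$ cuts $\beta$ into boxes, each box is cut again by the club attached to its top point, and the walk lists the top points of the boxes containing $\alpha$. Below $\omega^\omega$, with the natural choice of the clubs, this is the forest representation used in \cite{CH17,DGKST26}. There, if $\alpha>0$ lies below $\beta$ in the forest, then $t_\beta(\alpha)$ is the difference of their Cantor--Bendixson ranks.

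The following lemma describes the walks to ordinals that approach a limit.

\begin{lemma}\label{factor}
Let $\delta\leq\gamma<\kappa$ with $\delta$ a limit, and let $\gamma_0>\dots>\gamma_n$ be the walk from $\gamma$ to $\delta$. Let $k\leq n$ be least such that $\sup(C_{\gamma_k}\cap\delta)=\delta$, and set
\[P(\delta,\gamma)=\{\gamma_i:i<k\}.\]
\begin{itemize}
\item[(a)] We have $k\in\{n-1,n\}$ and $t_{\gamma_k}\res\delta=t_\delta$.
\item[(b)] For all sufficiently large $\alpha<\delta$, the set $\tr(\alpha,\gamma)$ is the disjoint union of $P(\delta,\gamma)$, $\{\gamma_k\}$ and $\tr(\alpha,\delta)\setminus\{\delta\}$. Moreover, for these $\alpha$,
\[t_{\gamma_i}(\alpha)=t_\delta(\alpha)+(k-i)\qquad\text{for all }i\leq k.\]
\item[(c)] The functions $t_\delta$ and $t_\xi\res\delta$, for $\xi\in P(\delta,\gamma)$, are pairwise distinct. If $t_\gamma\res\delta\neq t_\delta$, then $\gamma\in P(\delta,\gamma)$.
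\end{itemize}
\end{lemma}

\begin{proof}
The number $k$ exists because $\gamma_n=\delta$. If $k<n$, then $\delta\in\acc(C_{\gamma_k})$, and hence $k=n-1$. In both cases, $C_{\gamma_k}\cap\delta=C_\delta$. Consequently, for every $\alpha<\delta$, the walks from $\gamma_k$ and from $\delta$ to $\alpha$ agree from their second terms on. This proves (a).

Let $\eta<\delta$ be an upper bound for the sets $C_{\gamma_i}\cap\delta$ with $i<k$. If $\eta<\alpha<\delta$ and $i<k$, then $\min(C_{\gamma_i}\setminus\alpha)=\gamma_{i+1}$. So the walk from $\gamma$ to $\alpha$ begins with $\gamma_0,\dots,\gamma_k$, and (b) follows. The first assertion of (c) follows from (b). For the second, $t_\gamma\res\delta\neq t_\delta$ implies $k\geq1$ by (a).
\end{proof}

\subsection{The tree of relative ranks} Consider the tree
\[T=\{t_\beta\res\eta:\eta\leq\beta<\kappa\}\]
ordered by inclusion. The \textit{length} of a node is its domain.

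\begin{lemma}\label{tree}
For every $\eta<\kappa$, the tree $T$ has fewer than $\kappa$ nodes of length at most $\eta$. The lengths of the nodes in any chain of $T$ are bounded below $\kappa$.
\end{lemma}

\begin{proof}
We show by induction that there are at most $|\eta|+\aleph_0$ nodes of length $\eta$. The initial and successor steps are clear. If $\eta$ is a limit, then, by Lemma \ref{factor}(b), a node of length $\eta$ is determined by one of its proper initial segments together with a natural number.

Assume towards a contradiction that some chain has unbounded lengths, and let $b:\kappa\rightarrow\omega$ be its union. By Lemma \ref{factor}(b), for every limit $\delta<\kappa$ there are $\eta<\delta$ and $k<\omega$ such that $b(\alpha)=t_\delta(\alpha)+k$ for all $\alpha\in(\eta,\delta)$. By Fodor's lemma, the same $\eta$ and $k$ work for all $\delta$ in a stationary set $S$. Let $\delta<\delta'$ be in $S$. Then $t_\delta$ and $t_{\delta'}$ agree on $(\eta,\delta)$, and hence so do $C_\delta$ and $C_{\delta'}$. It follows that $\delta\in\acc(C_{\delta'})$ and $C_\delta=C_{\delta'}\cap\delta$. Therefore $C=\bigcup_{\delta\in S}C_\delta$ is a club in $\kappa$ with $C\cap\zeta=C_\zeta$ for all $\zeta\in\acc(C)$, a contradiction.
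\end{proof}

For incomparable $s,t\in T$, we write $s\lex t$ if $s$ takes the smaller value at the least ordinal where $s$ and $t$ differ. If $s$ and $t$ are comparable, then neither $s\lex t$ nor $t\lex s$ holds.

\section{The positive relation}\label{positive}

In this section, we prove Theorem \ref{general}(a). Let $\kappa$ be weakly compact, that is, strongly inaccessible with the tree property. Fix a coloring $\cc$ of $\kappa$ with no red set of cardinality $\kappa$.

\begin{lemma}\label{neighbors}
Every stationary set $S\subseteq\kappa$ has a stationary subset $S^*$ such that, for every $\eta<\kappa$, some $\delta\in S^*\setminus\eta$ forms a blue pair with each element of $S^*\cap\eta$.
\end{lemma}

\begin{proof}
For $\eta<\kappa$ and $s:\eta\rightarrow\{0,1\}$, let
\[S_s=\{\delta\in S\setminus\eta:\cc(\{\alpha,\delta\})=s(\alpha)\text{ for all }\alpha<\eta\}.\]
Since $\kappa$ is strongly inaccessible, the functions $s$ for which $S_s$ is stationary form a tree of height $\kappa$ whose levels have size less than $\kappa$. So there is $h:\kappa\rightarrow\{0,1\}$ such that $S_{h\res\eta}$ is stationary for every $\eta<\kappa$.

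Suppose that each $S_{h\res\eta}$ contains some $\delta$ with $h(\delta)=0$. Recursively choose $\delta_i\in S_{h\res\eta_i}$ with $h(\delta_i)=0$ for $i<\kappa$, where $\eta_i>\delta_j$ for all $j<i$. Then $\{\delta_i:i<\kappa\}$ is red, contrary to our assumption. Hence there is $\eta^*$ such that $h$ is constantly $1$ on $S^*=S_{h\res\eta^*}$. Given $\eta$, any element of $S_{h\res\max\{\eta,\eta^*\}}$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(a)]
We prove by induction on $\alpha<\omega_1$ that every stationary set $S\subseteq\kappa$ of ordinals of cofinality $\omega$ contains a blue closed copy of $\alpha+1$. The case $\alpha=0$ is trivial. If the claim holds for $\alpha$, then, applying it to the set $S^*$ of Lemma \ref{neighbors}, we obtain
\begin{itemize}
\item[$(\dagger)_\alpha$] every such $S$ contains a closed copy $Y$ of $\alpha+1$ and an ordinal $\delta>\max(Y)$ such that $Y\cup\{\delta\}$ is blue.
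\end{itemize}
This gives the successor step.

Let $\alpha$ be a limit and write $\alpha=\sum_{n<\omega}(\alpha_n+1)$ with $\alpha_n<\alpha$. Assume towards a contradiction that $S$ contains no blue closed copy of $\alpha+1$. Given $\delta\in S$, choose sets $Y_0,Y_1,\dots\subseteq S\cap\delta$, for as long as possible, such that
\begin{itemize}
\item $Y_n$ is a closed copy of $\alpha_n+1$ lying above $L_\delta(n)$ and above $Y_0\cup\dots\cup Y_{n-1}$, and
\item $Y_0\cup\dots\cup Y_n\cup\{\delta\}$ is blue.
\end{itemize}
If this never stopped, then $\bigcup_nY_n\cup\{\delta\}$ would be a blue closed copy of $\alpha+1$. So there is a first $n$ for which $Y_n$ cannot be chosen. Set $Z=Y_0\cup\dots\cup Y_{n-1}$ and $\eta=\max(Z\cup\{L_\delta(n)\})<\delta$. By Fodor's lemma and the inaccessibility of $\kappa$, the triple $(n,Z,\eta)$ is constant on a stationary set $S'\subseteq S$.

Apply $(\dagger)_{\alpha_n}$ to $S'$ to get $Y$ and $\delta$. Every element $\xi$ of $S'$ lies above $\eta$ and makes $Z\cup\{\xi\}$ blue. Thus $Y$ was a legal choice for $Y_n$ in the construction for $\delta$, a contradiction.
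\end{proof}

\section{The negative relation}\label{negative}

Until Section \ref{conclusion}, $\kappa$ is a regular uncountable cardinal with a fixed $\square(\kappa)$-sequence, and we use the notation of Section \ref{prelim}.

\subsection{From ranks to a coloring} Differences of ranks add up along a chain of three ordinals, so they cannot all be odd. By Lemma \ref{factor}, the length of a walk is additive in a similar way near a limit. In order to produce both parities on every large set, we count only some of the steps of the walk. For $\alpha<\xi<\kappa$, let
\[g(\alpha,\xi)=\begin{cases}1&\text{if }t_\alpha\lex t_\xi,\\0&\text{otherwise.}\end{cases}\]
The value $g(\alpha,\xi)$ depends only on $t_\alpha$ and $t_\xi\res\alpha$. We shall repeatedly use the following observation, for $\alpha,\alpha'<\xi$.
\begin{itemize}
\item[$(*)$] If $t_\alpha$ and $t_{\alpha'}$ extend a common node that is incomparable with $t_\xi$, then $g(\alpha,\xi)=g(\alpha',\xi)$.
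\end{itemize}
From now on, all sums of values of $g$ are taken modulo $2$. For $\alpha<\beta<\kappa$, define
\[f(\alpha,\beta)=\sum_{\xi\in\tr(\alpha,\beta)}g(\alpha,\xi).\]

\begin{lemma}\label{additive}
Let $\delta<\gamma<\kappa$ with $\delta$ a limit. Then
\[f(\delta,\gamma)=\sum_{\xi\in P(\delta,\gamma)}g(\delta,\xi)\]
and, for all sufficiently large $\alpha<\delta$,
\[f(\alpha,\gamma)=f(\alpha,\delta)+\sum_{\xi\in P(\delta,\gamma)}g(\alpha,\xi).\]
\end{lemma}

\begin{proof}
Let $\gamma_k$ be as in Lemma \ref{factor}, so that $t_{\gamma_k}\res\delta=t_\delta$. If $\gamma_k=\delta$, then $\tr(\delta,\gamma)=P(\delta,\gamma)$. Otherwise, $\tr(\delta,\gamma)=P(\delta,\gamma)\cup\{\gamma_k\}$, and $g(\delta,\gamma_k)=0$ because $t_\delta$ and $t_{\gamma_k}$ are comparable. This proves the first equation. The second follows from Lemma \ref{factor}(b), since $g(\alpha,\gamma_k)=g(\alpha,\delta)$ for every $\alpha<\delta$.
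\end{proof}

Therefore $f$ is additive along $\alpha<\delta<\gamma$ as soon as $t_\alpha$ approximates $t_\delta$ well enough. We build this requirement into the color blue. For $\alpha<\beta<\kappa$, let
\[\ell(\alpha,\beta)=\sup(L_\beta\cap\alpha),\]
and say that $\alpha$ is \textit{close to} $\beta$ if
\[t_\alpha\res\ell(\alpha,\beta)=t_\beta\res\ell(\alpha,\beta).\]
The function $\ell$ behaves in two different ways as $\alpha$ approaches a limit $\delta$. If $\delta$ has cofinality $\omega$, then $\ell(\alpha,\delta)$ tends to $\delta$. On the other hand, if $\beta>\delta$, then $L_\beta\cap\delta$ is finite, and so
\[\ell(\alpha,\beta)\leq\ell(\delta,\beta)<\delta\qquad\text{for all }\alpha<\delta.\]
It is this difference that lets the coloring tell closed copies from other copies.

Define the coloring $\cc_0$ of $\kappa$ by declaring, for $\alpha<\beta$, that
\begin{center}
$\{\alpha,\beta\}$ is blue\quad if and only if\quad $\alpha$ is close to $\beta$ and $f(\alpha,\beta)=1$.
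\end{center}

\subsection{Blue closed copies} The next proposition gives slightly more than we need.

\begin{proposition}\label{noblue}
Suppose that $\delta<\gamma<\kappa$, that $\delta$ has cofinality $\omega$ and that $\{\delta,\gamma\}$ is blue with respect to $\cc_0$. Then the set of $\alpha<\delta$ for which both $\{\alpha,\delta\}$ and $\{\alpha,\gamma\}$ are blue is bounded in $\delta$. In particular, there is no blue closed copy of $\omega+2$.
\end{proposition}

\begin{proof}
By Lemma \ref{factor}(c), there is $\zeta<\delta$ such that $t_\delta\res\zeta$ is incomparable with $t_\xi$ for every $\xi\in P(\delta,\gamma)$. Let $\alpha<\delta$ be so large that $\ell(\alpha,\delta)\geq\zeta$ and the second equation of Lemma \ref{additive} holds. Suppose that $\{\alpha,\delta\}$ is blue. Since $\alpha$ is close to $\delta$, the node $t_\alpha$ extends $t_\delta\res\zeta$. By $(*)$, we have $g(\alpha,\xi)=g(\delta,\xi)$ for every $\xi\in P(\delta,\gamma)$. Lemma \ref{additive} now gives
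\[f(\alpha,\gamma)=f(\alpha,\delta)+f(\delta,\gamma)=1+1=0,\]
so $\{\alpha,\gamma\}$ is red.

A closed copy of $\omega+2$ consists of an increasing $\omega$-sequence, its supremum $\delta$ and some $\gamma>\delta$. By what we have shown, it cannot be blue.
\end{proof}

\subsection{Large red sets} Fix a set $X\subseteq\kappa$ of cardinality $\kappa$, and let
\[U=\{s\in T:s\subseteq t_\beta\text{ for }\kappa\text{ many }\beta\in X\}.\]
This set is closed under initial segments. We first find a limit $\delta$ below which the nodes $t_\beta$, for $\beta\in X$ above $\delta$, can be approximated from both sides.

\begin{lemma}\label{twosided}
There is a limit $\delta<\kappa$ with the following properties.
\begin{itemize}
\item[(a)] If $s\in U$ has length less than $\delta$, then $\{\alpha\in X\cap\delta:s\subseteq t_\alpha\}$ is cofinal in $\delta$.
\item[(b)] If $\beta\in X$, $\beta>\delta$ and $\zeta<\delta$, then there are $v^-,v^+\in U$ of length less than $\delta$, both extending $t_\beta\res\zeta$, such that $v^-\lex t_\beta\lex v^+$.
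\end{itemize}
\end{lemma}

\begin{proof}
We attach an ordinal $\theta(s)<\kappa$ to each $s\in T$. If $s\notin U$, let $\theta(s)$ be larger than every $\beta\in X$ with $s\subseteq t_\beta$.

Suppose that $s\in U$. Call a node $u\in U$ extending $s$ \textit{leftmost over $s$} if no $v\in U$ extending $s$ satisfies $v\lex u$, and define \textit{rightmost over $s$} symmetrically. Any two leftmost nodes over $s$ are comparable, and so are any two rightmost ones. By Lemma \ref{tree}, we can choose $\theta(s)$ larger than the length of $s$ and the lengths of all leftmost and rightmost nodes over $s$.

Since $\kappa$ is regular and $T$ has fewer than $\kappa$ nodes below any given length, there is a limit $\delta<\kappa$ that satisfies (a) and has $\theta(s)<\delta$ for all $s\in T$ of length less than $\delta$. Let $\beta$ and $\zeta$ be as in (b). Every initial segment of $t_\beta$ of length less than $\delta$ is in $U$, since otherwise we would have $\beta<\delta$. Put $s=t_\beta\res\zeta$ and $u=t_\beta\res\theta(s)$. Then $u\in U$ is neither leftmost nor rightmost over $s$. So there are $v^-,v^+\in U$ extending $s$ with $v^-\lex u\lex v^+$. Cutting each of them off just after its first disagreement with $u$, we obtain nodes as required.
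\end{proof}

\begin{proposition}\label{nored}
The set $X$ contains a blue pair with respect to $\cc_0$.
\end{proposition}

\begin{proof}
Let $\delta$ be given by Lemma \ref{twosided}. We shall find $\beta,\beta'\in X$ above $\delta$ and $\alpha\in X$ below $\delta$ such that $\alpha$ is close to both $\beta$ and $\beta'$, and $f(\alpha,\beta)\neq f(\alpha,\beta')$. One of the pairs $\{\alpha,\beta\}$ and $\{\alpha,\beta'\}$ is then blue.

In the first step, we choose $\beta'$ and $\beta$. Let $\beta'\in X$ be any ordinal above $\delta$, and set
\[\zeta_0=\ell(\delta,\beta')<\delta\qquad\text{and}\qquad F=\{t_\delta\}\cup\{t_\xi\res\delta:\xi\in P(\delta,\beta')\}.\]
Apply Lemma \ref{twosided}(b) to $\beta'$ repeatedly, starting with $\zeta=\zeta_0$ and each time taking $\zeta$ larger than the lengths of the nodes found so far. This produces infinitely many pairwise incomparable nodes of $U$ that have length less than $\delta$ and extend $t_{\beta'}\res\zeta_0$. Each member of the finite set $F$ extends at most one of them, so one of them, say $v$, has no extension in $F$. As $v\in U$, there is $\beta\in X$ above $\delta$ with $v\subseteq t_\beta$. We then have
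\[t_\beta\res\zeta_0=t_{\beta'}\res\zeta_0\qquad\text{and}\qquad t_\beta\res\delta\notin F.\]
It follows that $\beta\notin P(\delta,\beta')$ and, by Lemma \ref{factor}(c), that $\beta\in P(\delta,\beta)$. Set
\[Q=\big(P(\delta,\beta)\setminus\{\beta\}\big)\cup P(\delta,\beta').\]
For every $\xi\in Q$, we have $t_\xi\res\delta\neq t_\beta\res\delta$. This holds by Lemma \ref{factor}(c) if $\xi\in P(\delta,\beta)\setminus\{\beta\}$, and by the choice of $\beta$ if $\xi\in P(\delta,\beta')$.

In the second step, we choose two candidates for $\alpha$. Fix $\zeta<\delta$ so large that
\begin{itemize}
\item $\zeta\geq\zeta_0$ and $\zeta\geq\ell(\delta,\beta)$,
\item $t_\beta\res\zeta$ is incomparable with $t_\xi$ for every $\xi\in Q$, and
\item the second equation of Lemma \ref{additive} holds for all $\alpha\in(\zeta,\delta)$, both for $\gamma=\beta$ and for $\gamma=\beta'$.
\end{itemize}
Let $v^-$ and $v^+$ be given by Lemma \ref{twosided}(b) for $\beta$ and $\zeta$. By Lemma \ref{twosided}(a), there are $\alpha^-,\alpha^+\in X\cap(\zeta,\delta)$ with $v^-\subseteq t_{\alpha^-}$ and $v^+\subseteq t_{\alpha^+}$. Both $t_{\alpha^-}$ and $t_{\alpha^+}$ extend $t_\beta\res\zeta$, and hence also $t_{\beta'}\res\zeta_0$. Since $\ell(\alpha^\pm,\beta)\leq\zeta$ and $\ell(\alpha^\pm,\beta')\leq\zeta_0$, each of $\alpha^-$ and $\alpha^+$ is close to both $\beta$ and $\beta'$.

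In the last step, we compare parities. Let $\alpha\in\{\alpha^-,\alpha^+\}$. When we add the equations of Lemma \ref{additive} for $\beta$ and $\beta'$, the term $f(\alpha,\delta)$ cancels, and we are left with
\[f(\alpha,\beta)+f(\alpha,\beta')=g(\alpha,\beta)+\sum_{\xi\in P(\delta,\beta)\setminus\{\beta\}}g(\alpha,\xi)+\sum_{\xi\in P(\delta,\beta')}g(\alpha,\xi).\]
By $(*)$ and the choice of $\zeta$, the two sums on the right do not depend on whether $\alpha=\alpha^-$ or $\alpha=\alpha^+$. However, $g(\alpha^-,\beta)=1$ and $g(\alpha^+,\beta)=0$. So the right-hand side equals $1$ for one of the two candidates, which is the desired $\alpha$.
\end{proof}

\subsection{Proofs of the main results}\label{conclusion} We now put the pieces together.

\begin{proof}[Proof of Theorem \ref{main} and Theorem \ref{general}(b)]
By Propositions \ref{noblue} and \ref{nored}, the coloring $\cc_0$ witnesses $\kappa\nrightarrow(\kappa,\cl\omega+2)^2$. Theorem \ref{main} is the case $\kappa=\omega_1$, since $\square(\omega_1)$ holds in ZFC.
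\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(c)]
Let $E$ be a closed unbounded subset of the singular cardinal $\kappa$ with $|E|<\kappa$. Make a pair $\alpha<\beta$ blue if and only if $\alpha,\beta\notin E$ and $E\cap(\alpha,\beta)\neq\emptyset$. If $X$ is red, then $X\setminus E$ is bounded in $\kappa$, so $|X|<\kappa$. If an infinite blue set of order type $\omega$ has supremum $\delta<\kappa$, then $\delta\in E$, and so $\delta$ belongs to no blue pair.
\end{proof}

\begin{proof}[Proof of Corollary \ref{inL}]
A closed copy of $\alpha$ begins with a closed copy of $\omega+2$. So, if $\kappa\rightarrow(\kappa,\cl\alpha)^2$, then $\kappa$ is regular and $\square(\kappa)$ fails, by Theorem \ref{general}(b) and (c). By a theorem of Todor\v cevi\'c \cite{Tod87}, which builds on work of Jensen \cite{Jen72}, a regular uncountable cardinal at which $\square(\kappa)$ fails is weakly compact in $L$. The converse under $V=L$ is Theorem \ref{general}(a).
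\end{proof}

\section{Topological copies}\label{topsection}

In this section, we prove Theorem \ref{topological}. The only case that needs a new argument is $\alpha=\omega\cdot2$ under PFA.

\subsection{Two consequences of PFA} A \textit{P-ideal} on $\omega_1$ is an ideal $\mathcal I$ of countable subsets of $\omega_1$, containing the finite sets, such that for all $Y_0,Y_1,\ldots\in\mathcal I$ there is $Y\in\mathcal I$ with $Y_n\setminus Y$ finite for every $n$. We use the following variant of the P-ideal dichotomy of Abraham and Todor\v cevi\'c \cite{AT97}.
\begin{itemize}
\item[$(\star_c)$] For every P-ideal $\mathcal I$ on $\omega_1$, either there is a club all of whose countable subsets are in $\mathcal I$, or there is a stationary set with no infinite subset in $\mathcal I$.
\end{itemize}
By a theorem of Eisworth, PFA implies $(\star_c)$; see \cite[Theorem 2]{Hir09}. It is well known that PFA also implies $\mathfrak p>\omega_1$. That is, any $\aleph_1$ members of a nonprincipal ultrafilter on a countable set have an infinite pseudo-intersection. It follows from $\mathfrak p>\omega_1$ that any $\aleph_1$ functions from $\omega$ to $\omega$ are eventually dominated by a single function. The combination of a P-ideal dichotomy with $\mathfrak p>\omega_1$ is a familiar route to unbalanced partition relations; see \cite{Tod11}. We need the following standard observation.

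\begin{lemma}\label{pideal}
Assume $\mathfrak p>\omega_1$. Let $\mathcal A$ be a family of at most $\aleph_1$ subsets of $\omega_1$. Then the countable subsets of $\omega_1$ that have finite intersection with every member of $\mathcal A$ form a P-ideal.
\end{lemma}

\begin{proof}
Let $Y_0,Y_1,\dots$ be such sets, all contained in $\{z_i:i<\omega\}$. For $A\in\mathcal A$, choose $h_A:\omega\rightarrow\omega$ with $Y_n\cap A\subseteq\{z_i:i<h_A(n)\}$ for all $n$. If $h$ eventually dominates every $h_A$, then $Y=\bigcup_n\big(Y_n\setminus\{z_i:i<h(n)\}\big)$ is as required.
\end{proof}

\subsection{A positive topological relation} A topological copy of $\omega\cdot2$ may place its discrete part below its convergent sequence, in which case it contains no closed copy of $\omega+2$. We look for a blue set of this form.

\begin{proposition}\label{pfa}
Assume $(\star_c)$ and $\mathfrak p>\omega_1$. Then every coloring of $\omega_1$ admits a red stationary set or a blue topological copy of $\omega\cdot2$.
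\end{proposition}

\begin{proof}
Fix a coloring with no red stationary set. By Lemma \ref{laver}, every stationary set contains a blue closed copy of $\omega+1$. For $\delta<\omega_1$, let $N(\delta)$ be the set of $\alpha<\delta$ such that $\{\alpha,\delta\}$ is blue. Let $\mathcal I$ consist of the countable sets $Y\subseteq\omega_1$ such that $Y\cap N(\delta)$ is finite for all $\delta$ in some club. Since countably many clubs intersect in a club, $\mathcal I$ is a P-ideal by Lemma \ref{pideal}.

We first rule out the first alternative of $(\star_c)$. Assume towards a contradiction that all countable subsets of a club $E$ are in $\mathcal I$. For each $\eta<\omega_1$, choose a club witnessing $E\cap\eta\in\mathcal I$. Intersecting $E$ with the diagonal intersection of these clubs, we get a club $D$ such that
\begin{center}
$N(\delta)\cap D\cap\eta$ is finite whenever $\eta<\delta$ and $\delta\in D$.
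\end{center}
Let $\mathcal J$ be the P-ideal of countable sets having finite intersection with $N(\delta)\cap D$ for every $\delta\in D$. This is essentially the ideal of a ladder system considered in \cite[Section 1]{Hir09}.

Every stationary set $A$ has an infinite subset in $\mathcal J$. To see this, take $B\subseteq A\cap D$ of order type $\omega^2$ and let $\zeta=\sup(B)$, so that $\zeta\in D$. By the displayed property, $B\setminus N(\zeta)$ is cofinal in $\zeta$. Let $Y\subseteq B\setminus N(\zeta)$ be cofinal in $\zeta$ and of order type $\omega$. Then $Y\cap N(\delta)$ is finite for $\delta\leq\zeta$ by the choice of $Y$, and for $\delta\in D$ above $\zeta$ by the displayed property. So $Y\in\mathcal J$.

By $(\star_c)$, there is therefore a club $D'\subseteq D$ all of whose countable subsets are in $\mathcal J$. Then $N(\delta)\cap D'$ is finite for every $\delta\in D'$. By Fodor's lemma, there are $\eta<\omega_1$ and a stationary set $S\subseteq D'\setminus\eta$ such that $N(\delta)\cap D'\subseteq\eta$ for all $\delta\in S$. The set $S$ is red, a contradiction.

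Consequently, there is a stationary set $A$ with no infinite subset in $\mathcal I$. Let $B\subseteq A$ be a blue set of order type $\omega$, let $\mathcal V$ be a nonprincipal ultrafilter on $B$, and set
\[S=\{\delta<\omega_1:N(\delta)\cap B\in\mathcal V\}.\]
The set $S$ is stationary. Indeed, if a club $C$ were disjoint from $S$, then an infinite pseudo-intersection of the sets $B\setminus N(\delta)$, for $\delta\in C$, would be a subset of $A$ belonging to $\mathcal I$.

Let $Y\subseteq B$ be an infinite pseudo-intersection of the sets $N(\delta)\cap B$ for $\delta\in S$. As $Y$ has only countably many finite subsets, there are a cofinite $Y'\subseteq Y$ and a stationary $S'\subseteq S$ such that $Y'\subseteq N(\delta)$ for all $\delta\in S'$. We may assume that $\min(S')>\sup(Y')$. Let $Z\subseteq S'$ be a blue closed copy of $\omega+1$. Then $Y'\cup Z$ is blue. It is the topological sum of a countably infinite discrete space and $\omega+1$, and so it is homeomorphic to $\omega\cdot2$.
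\end{proof}

\begin{proof}[Proof of Theorem \ref{topological}]
Every $\alpha<\omega\cdot2$ is homeomorphic to a subspace of $\omega+1$. So the relation holds for these $\alpha$ by Lemma \ref{laver}.

If $\alpha>\omega\cdot2$, then a topological copy $Y\subseteq\omega_1$ of $\alpha$ has two non-isolated points $\delta<\gamma$. Since $\delta$ is the supremum of an $\omega$-sequence from $Y$, the set $Y$ contains a closed copy of $\omega+2$. So the relation fails by Theorem \ref{main}.

Finally, let $\alpha=\omega\cdot2$. A set of ordinals of order type at most $\omega+1$ is discrete or compact, whereas $\omega\cdot2$ is neither. Hence every topological copy of $\omega\cdot2$ has order type at least $\omega+2$, and the relation fails under CH by Hajnal's theorem that CH implies $\omega_1\nrightarrow(\omega_1,\omega+2)^2$ \cite{Haj60}. Under PFA, it holds by Proposition \ref{pfa}.
\end{proof}

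\end{document}
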